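\documentclass{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\mm}{\mathbf m}
\newcommand{\calH}{\mathcal H}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Integer-valued polynomials with integer-valued derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the additive structure of the ring $\Int^{(k)}(\ZZ)$ of rational polynomials which, together with their first $k$ derivatives, take integer values on $\ZZ$. Our first result gives the leading coefficients of its elements, in every degree and for every $k$. The cases $k=\infty$ and $k=1$ are due to Straus (1951) and to Brizolis and Straus (1976). By counting zeros of $p$-adic power series, we also show that certain Birkhoff interpolation polynomials form a basis at each prime. The same method treats the divided derivatives $f^{(j)}/j!$. As an application, we count the polynomial functions on the rings of dual and hyper-dual numbers over $\ZZ/p^a\ZZ$ for all $a$.
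\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

For an integer $k\ge 0$, let
\[
 \Int^{(k)}(\ZZ)=\{f\in\QQ[x] : f^{(j)}(\ZZ)\subseteq\ZZ\text{ for } 0\le j\le k\},
\]
and let $\Int^{(\infty)}(\ZZ)$ be the intersection of these rings. For $k=0$ we get the ring of integer-valued polynomials, of which the binomials $\binom xn$ are a basis. Since $\Int^{(k)}(\ZZ)$ lies between $\ZZ[x]$ and this ring, the leading coefficients of its elements of degree $n$ form, together with $0$, a group
\[
 \frac{\lambda_k(n)}{n!}\,\ZZ,
\]
where $\lambda_k(n)$ is a positive divisor of $n!$. This group is called the $n$th characteristic ideal. Choosing in each degree an element whose leading coefficient generates it gives a basis of the ring.

Straus \cite{straus51} proved that $\lambda_\infty(n)=\prod_p p^{\lfloor n/p\rfloor}$, and that the polynomials $\lambda_\infty(n)\binom xn$ are a basis of $\Int^{(\infty)}(\ZZ)$. Rogers and Straus \cite{rogersstraus85} later treated $k=\infty$ over number fields. For one derivative, a basis was found by Brizolis and Straus, and the answer has a different shape.

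\begin{theorem}[\cite{brizolisstraus76}]\label{thm:BS}
 Let $p$ be a prime and $e\ge 1$. Then $p^e$ divides $\lambda_1(n)$ if and only if $n\ge ep^e-(e-1)p^{e-1}$.
\end{theorem}

This leaves the following problem, which as far as we know has not been solved for any $k$ in the stated range. For general accounts of these rings, see \cite[Chapter IX]{cahenchabert97} and \cite{narkiewicz95}.

\begin{problem}\label{problem}
 For $2\le k<\infty$, determine the integers $\lambda_k(n)$ and find a basis of $\Int^{(k)}(\ZZ)$.
\end{problem}

The analogous problem for difference quotients was solved by de Bruijn \cite{debruijn55} and Carlitz \cite{carlitz59}; see Barsky \cite{barsky73} and Bhargava \cite{bhargava09} for local rings and divided differences. The rings of de Bruijn and Carlitz, like that of Straus, have bases made of multiples of the binomials. This fails for $\Int^{(k)}(\ZZ)$ in general. For instance,
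\[
 \tbinom x2^2=6\tbinom x4+6\tbinom x3+\tbinom x2
\]
lies in $\Int^{(1)}(\ZZ)$, while $6\binom x4$ does not. So it is not enough to know the denominators of the derivatives of integer-valued polynomials, which were studied by Farhi \cite{farhi18}. One has to find out how much cancellation between them is possible.

The rings $\Int^{(k)}$ also govern polynomial maps on rings with nilpotent elements. Elliott \cite{elliott18} expresses in terms of them the integer-valued polynomials on the hyper-dual numbers $\ZZ[\varepsilon_1,\dots,\varepsilon_k]/(\varepsilon_1^2,\dots,\varepsilon_k^2)$. Among finite rings, Kempner \cite{kempner21} counted the polynomial functions on $\ZZ/p^a\ZZ$, and Al-Ezeh, Al-Maktry and Frisch \cite{aaf21} counted those on $(\ZZ/p^a\ZZ)[\varepsilon]/(\varepsilon^2)$ under the assumption $a\le p$.

\subsection{Main results}

In this paper we solve Problem~\ref{problem} for all $k$. Fix $k\ge 1$ and a prime $p$. For $e\ge k$, put
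\[
 S_k(e)=\min\Big\{\sum_{1\le i\le j\le k}p^{m_i}m_j\ :\ m_1,\dots,m_k\in\ZZ_{\ge1},\quad m_1+\dots+m_k=e\Big\}.
\]
Our first result determines the characteristic ideals.

\begin{lettertheorem}[Theorem \ref{thm:main} and Corollary \ref{cor:closed}]\label{thm:A}
 For $e\ge1$, the power $p^e$ divides $\lambda_k(n)$ if and only if $n\ge\nu_k(e)$, where
 \[
  \nu_k(e)=\begin{cases} pe&\text{if } e\le k,\\ S_k(e)-S_k(e-1)&\text{if } e>k.\end{cases}
 \]
 If $p\ge k$, then for all $s\ge1$ and $1\le r\le k$ we have
 \begin{equation}\label{eq:closed}
  \nu_k(ks+r)=p^s\big(k+1-r+r(s+1)(p-1)\big).
 \end{equation}
\end{lettertheorem}

For $k=1$ this is Theorem~\ref{thm:BS}, which we do not use in the proof. For $k=2$, formula \eqref{eq:closed} applies at every prime; the values of $\lambda_2(n)$ for $0\le n\le 10$ are
\[
 1,\ 1,\ 2,\ 6,\ 12,\ 60,\ 180,\ 1260,\ 2520,\ 2520,\ 25200.
\]
For $p<k$ the closed formula can fail (Remark~\ref{rem:table}). No search is needed to evaluate $S_k(e)$, however: a minimising tuple for $e+1$ is obtained from one for $e$ by comparing $k$ explicit integers.

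The minimising tuples also tell us how to write down a basis.

\begin{lettertheorem}[Theorem \ref{thm:basis}]\label{thm:B}
 For $n<pk$ let $B_n=p^{\lfloor n/p\rfloor}\binom xn$. For $n\ge pk$, let $p^e$ be the exact power of $p$ dividing $\lambda_k(n)$, let $m_1\le\dots\le m_k$ attain the minimum $S_k(e)$, and put $N=n-\sum_j p^{m_j}$. Then $N\ge0$, and there is a unique $B_n\in\QQ[x]$ of degree $n$ such that
 \begin{align*}
  B_n^{(j-1)}(a)&=0\quad\text{for } 1\le j\le k \text{ and } a=0,1,\dots,p^{m_j}-1,\\
  B_n^{(k)}(a)&=0\quad\text{for } a=0,1,\dots,N-1,\qquad\qquad B_n^{(k)}(N)=1.
 \end{align*}
 The polynomials $B_0,B_1,\dots$ are a $\Zp$-basis of $\Zp\otimes\Int^{(k)}(\ZZ)$.
\end{lettertheorem}

A $\ZZ$-basis is obtained from these local bases by applying the Chinese remainder theorem to their coefficients.

Secondly, we consider divided derivatives. Let $\Int^{\langle k\rangle}(\ZZ)$ be the ring of $f\in\QQ[x]$ such that $f^{(j)}/j!$ is integer-valued for $0\le j\le k$, and let $\lambda_k^*(n)/n!$ be the positive generator of its $n$th characteristic ideal. Write $v$ for the $p$-adic valuation. For $e\ge k+v(k!)$ put
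\[
 S_k^*(e)=\min\Big\{\sum_{1\le i\le j\le k}p^{m_i}\big(m_j+v(j)\big)\ :\ m_1,\dots,m_k\in\ZZ_{\ge1},\quad m_1+\dots+m_k=e-v(k!)\Big\}.
\]

\begin{lettertheorem}[Theorem \ref{thm:main}]\label{thm:C}
 The valuation $v(\lambda_k^*(n))$ is non-decreasing in $n$, and equals $v(n!)$ for $n<p(k+1)$. For $e>k+v(k!)=v((pk)!)$, the power $p^e$ divides $\lambda_k^*(n)$ if and only if $n\ge S_k^*(e)-S_k^*(e-1)$.
\end{lettertheorem}

Theorem~\ref{thm:basis} gives a basis of this ring as well.

Finally, we turn to finite rings. For $j\ge0$, let $\kappa_j(b)$ be the least $n$ such that $p^b$ divides $n!/\lambda_j(n)$, and put $\sigma_j(a)=\kappa_j(1)+\dots+\kappa_j(a)$. These numbers are given by Theorem~\ref{thm:A}, together with $\lambda_0(n)=1$. Kempner's theorem says that there are $p^{\sigma_0(a)}$ polynomial functions on $\ZZ/p^a\ZZ$.

\begin{lettertheorem}[Theorem \ref{thm:count}]\label{thm:D}
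 For all $a,k\ge1$, the number of polynomial functions on the ring
 \[
  (\ZZ/p^a\ZZ)[\varepsilon_1,\dots,\varepsilon_k]/(\varepsilon_1^2,\dots,\varepsilon_k^2)
 \]
 is $p^{\sum_{j=0}^k\binom kj\sigma_j(a)}$. If $k<p$, the number on $(\ZZ/p^a\ZZ)[\varepsilon]/(\varepsilon^{k+1})$ is $p^{\sum_{j=0}^k\sigma_j(a)}$.
\end{lettertheorem}

The case $k=1$, which needs only Theorem~\ref{thm:BS} and Section~\ref{sect:finite}, removes the assumption $a\le p$ from the count in \cite{aaf21}.

Let us outline the method. We use the classical identity $d/dx=\log(1+\Delta)$, where $\Delta$ is the forward difference operator, as in \cite{farhi18}. It turns differentiation into multiplication by $t=\log(1+\pi)$. On a suitable $p$-adic disc, $t$ has exactly $p^m$ zeros and is dominated by its term $\pm\pi^{p^m}/p^m$. We use one disc for each of the $k$ differentiations, in increasing order of size, and count zeros. This gives a chain of inequalities whose two ends agree, so each is an equality, and the valuations of the coefficients can be read off. The count plays the part that Rolle's theorem plays in real Birkhoff interpolation \cite{ljr83}. Applied to the polynomials $B_n$ it bounds $v(\lambda_k(n))$ from above. Applied to Hermite--Pad\'e forms in $1,t,\dots,t^k$ it bounds $v(\lambda_k(n))$ from below. The two bounds meet at a minimising tuple.

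\begin{remark}
 The argument depends on the Newton polygon of $\log(1+\pi)$ and is specific to $\Zp$. We make no claim about the corresponding problem over the integers of other number fields.
\end{remark}

\subsection{Setup and notation}

\subsubsection{The local rings}

The prime $p$ is fixed, except when we assemble global bases in \S\ref{sect:bases}. We treat two cases together. In the \emph{ordinary case} we put $c_j=0$ for all $j\ge0$, and in the \emph{divided case} we put $c_j=v(j!)$. In either case let
\[
 R_k=\{f\in\Qp[x]: f^{(j)}(\ZZ)\subseteq p^{c_j}\Zp\text{ for }0\le j\le k\}.
\]
By the Leibniz rule, $R_k$ is a ring containing $\Zp[x]$. It is stable under $\Delta f(x)=f(x+1)-f(x)$.

For $f\in\Qp[x]$ write $f[i]=(\Delta^if)(0)$, so that $f=\sum_i f[i]\binom xi$. We use two standard facts: $f(\ZZ)\subseteq p^c\Zp$ if and only if all $f[i]$ lie in $p^c\Zp$; and $f$ vanishes at $0,\dots,d-1$ if and only if $f[i]=0$ for $i<d$. Define
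\[
 e_k(n)=\min\{v(f[n]) : f\in R_k,\ \deg f=n\}.
\]
Then $0\le e_k(n)\le v(n!)$. This number is non-decreasing in $k$. It is also non-decreasing in $n$, because $(\Delta f)[n-1]=f[n]$. By induction on the degree, any sequence $f_n\in R_k$ with $\deg f_n=n$ and $v(f_n[n])=e_k(n)$ is a $\Zp$-basis of $R_k$. We check in Theorem~\ref{thm:basis} that $e_k(n)$ is $v(\lambda_k(n))$ in the ordinary case and $v(\lambda_k^*(n))$ in the divided case.

\subsubsection{Power series}

As in the theory of $p$-adic interpolation \cite{amice64}, we pair a series $G=\sum_i g_i\pi^i\in\Qp[[\pi]]$ with a polynomial $f$ by
\[
 \langle G,f\rangle=(G(\Delta)f)(0)=\sum_i g_i\,f[i].
\]
Let $t=\log(1+\pi)$. Then $\langle tG,f\rangle=\langle G,f'\rangle$. Hence
\begin{equation}\label{eq:integral}
 \langle At^j,f\rangle\in\Zp\qquad\text{if } f\in R_k,\quad 0\le j\le k,\quad A\in p^{-c_j}\Zp[\pi].
\end{equation}
We also attach to $f$ the Laurent polynomial $\widehat f=\sum_i f[i]\pi^{-i}$. Since $f'[i]=\langle\pi^it,f\rangle$, the Laurent polynomial attached to $f'$ is obtained from $t\widehat f$ by deleting the terms of positive exponent.

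\subsubsection{Dominant terms}

Let $\calH$ be the ring of Laurent series $G=\sum_i g_i\pi^i$ over $\Qp$, with finitely many negative exponents, such that $v(g_i)+i\rho\to\infty$ for every $\rho>0$. It contains $t$. Put
\[
 v_\rho(G)=\min_i\,(v(g_i)+i\rho).
\]
If $G\ne0$ and $\rho$ is irrational, the minimum is attained at a unique index, which we denote by $z_\rho(G)$. We call the corresponding term the \emph{$\rho$-dominant term} of $G$. (For a power series, $z_\rho(G)$ is the number of zeros of valuation greater than $\rho$.) For $m\ge1$ put
\[
 \phi_m=p^m-p^{m-1},\qquad J_m=\Big(\frac1{\phi_{m+1}},\frac1{\phi_m}\Big).
\]
The following facts about Newton polygons are standard.

\begin{lemma}\label{lem:newton}
 Let $G,H\in\calH$ be non-zero, and let $\rho,\rho'>0$ be irrational.
 \begin{enumerate}
  \item[(a)] We have $z_\rho(GH)=z_\rho(G)+z_\rho(H)$, and the valuations of the coefficients of the $\rho$-dominant terms add in the same way.
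  \item[(b)] If $\rho'\le\rho$, then $z_{\rho'}(G)\ge z_\rho(G)$.
  \item[(c)] If $\rho\in J_m$, the $\rho$-dominant term of $t$ is $\pm\pi^{p^m}/p^m$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 In the expansion of $GH$, the product of the two dominant terms has strictly smaller $v_\rho$ than every other product of terms. This gives (a). For (b), we may assume $\rho'<\rho$. Adding the inequalities which define $z=z_\rho(G)$ and $z'=z_{\rho'}(G)$ gives $(z-z')(\rho-\rho')\le0$.

 For (c), the coefficient of $\pi^i$ in $t$ has valuation $-v(i)$, so only the indices $i=p^r$ can be dominant. On passing from $r-1$ to $r$, the number $p^r\rho-r$ changes by $\phi_r\rho-1$. This is negative for $r\le m$ and positive for $r>m$.
\end{proof}

\section{Two interpolation problems}\label{sect:interp}

In this section we prove an upper and a lower bound for $e_k(n)$. Both depend on an auxiliary tuple, which will be chosen in Section~\ref{sect:lead}. Let $k\ge1$.

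\begin{definition}
 For $\mm=(m_1,\dots,m_k)\in\ZZ_{\ge1}^k$ and $1\le j\le k$, put
 \begin{align*}
  D_j&=p^{m_1}+\dots+p^{m_j}, & T_j^+(\mm)&=D_j+(M_j+1)\phi_{m_j+1},\\
  M_j&=m_j+\dots+m_k+c_k-c_{j-1}, & T_j^-(\mm)&=D_j+(M_j-1)\phi_{m_j}.
 \end{align*}
 The \emph{weight} of $\mm$ is $M_1=m_1+\dots+m_k+c_k$.
\end{definition}

For the rest of this section we fix a tuple with $m_1\le\dots\le m_k$ and an integer $n\ge D_k$. We write
\[
 d_j=p^{m_j},\qquad N_0=n,\qquad N_j=n-D_j=N_{j-1}-d_j\ge0.
\]
A \emph{system of slopes} is a choice of irrational numbers $\rho_j\in J_{m_j}$ such that $\rho_i=\rho_j$ whenever $m_i=m_j$. Any such system satisfies $\rho_1\ge\dots\ge\rho_k$. We may take all the $\rho_j$ arbitrarily close to the left endpoints of their intervals, or all arbitrarily close to the right endpoints.

\subsection{Birkhoff interpolation and the upper bound}

Consider the following $n$ linear conditions on a polynomial $f$, where $a$ runs over integers:
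\begin{equation}\label{eq:birkhoff}
 f^{(j-1)}(a)=0\quad(1\le j\le k,\ 0\le a<d_j),\qquad f^{(k)}(a)=0\quad(0\le a<N_k).
\end{equation}

\begin{lemma}\label{lem:birkhoff}
 Let $f\ne0$ have degree at most $n$ and satisfy \eqref{eq:birkhoff}. Let $F_j$ be the Laurent polynomial attached to $f^{(j)}$, and put $b_j=f^{(j)}[N_j]$. Then $b_0,\dots,b_k$ are non-zero, and for every system of slopes and $1\le j\le k$ we have
 \[
  z_{\rho_j}(F_{j-1})=-N_{j-1},\qquad z_{\rho_j}(F_j)=-N_j,\qquad v(b_{j-1})=v(b_j)+m_j.
 \]
\end{lemma}

\begin{proof}
 Suppose that $F_{j-1}\ne0$, as is the case for $j=1$. By \eqref{eq:birkhoff}, all exponents occurring in $F_{j-1}$ are at most $-d_j$. By Lemma~\ref{lem:newton}(a) and (c), the $\rho_j$-dominant term of $tF_{j-1}$ has exponent $z_{\rho_j}(F_{j-1})+d_j\le0$. It therefore survives the deletion of the terms of positive exponent, and is the $\rho_j$-dominant term of $F_j$. In particular $F_j\ne0$. By induction and Lemma~\ref{lem:newton}(b), we obtain
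 \[
  z_{\rho_1}(F_0)\ge-n,\qquad z_{\rho_j}(F_j)=z_{\rho_j}(F_{j-1})+d_j\quad(1\le j\le k),\qquad z_{\rho_{j+1}}(F_j)\ge z_{\rho_j}(F_j)\quad(1\le j<k).
 \]
 Together these give $z_{\rho_k}(F_k)\ge-n+D_k=-N_k$. But \eqref{eq:birkhoff} says that all exponents occurring in $F_k$ are at most $-N_k$. So every inequality above is an equality. This proves the formulae for the dominant exponents. The dominant coefficients are then the $b_j$, and the relation between their valuations follows from Lemma~\ref{lem:newton}(a) and (c).
\end{proof}

\begin{proposition}\label{prop:upper}
 There is a unique $B=B_{\mm,n}\in\QQ[x]$ of degree at most $n$ which satisfies \eqref{eq:birkhoff} and $B^{(k)}(N_k)=p^{c_k}$. It has degree $n$, and $v(B[n])=M_1$. If $n<T_j^+(\mm)$ for all $j$, then $B\in R_k$, and hence $e_k(n)\le M_1$.
\end{proposition}

\begin{proof}
 The system \eqref{eq:birkhoff} has $n$ rational equations in $n+1$ unknowns, so it has a non-zero rational solution. By Lemma~\ref{lem:birkhoff}, every non-zero solution has degree exactly $n$, so the solutions form a line. For a non-zero solution $f$ we have $f^{(k)}(N_k)=b_k\ne0$, because $f^{(k)}[i]=0$ for $i<N_k$. This proves existence and uniqueness. For $f=B$ the lemma gives
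 \[
  v(b_{j-1})=c_k+m_j+\dots+m_k=M_j+c_{j-1},
 \]
 and in particular $v(B[n])=M_1$.

 Now suppose that $n<T_j^+(\mm)$ for all $j$, that is, $N_j<(M_j+1)\phi_{m_j+1}$. Taking the slopes close to the left endpoints, we arrange that $N_j\rho_j<M_j+1$ for all $j$. Let $1\le j\le k$. The coefficient $B^{(j-1)}[i]$ vanishes for $i<d_j$. For $i\ge d_j$, comparison with the $\rho_j$-dominant term of $F_{j-1}$ gives
 \[
  v\big(B^{(j-1)}[i]\big)\ge M_j+c_{j-1}-(N_{j-1}-i)\rho_j\ge M_j+c_{j-1}-N_j\rho_j>c_{j-1}-1.
 \]
 Valuations are integers, so $v(B^{(j-1)}[i])\ge c_{j-1}$. Finally, $B^{(k)}[i]$ vanishes for $i<N_k$, and for $i\ge N_k$ it has valuation at least $c_k+(i-N_k)\rho_k\ge c_k$. Hence $B\in R_k$.
\end{proof}

\subsection{Hermite--Pad\'e forms and the lower bound}

For the lower bound we construct a linear form which is integral on $R_k$ and kills all polynomials of degree less than $n$. Consider polynomials $A_0,\dots,A_k\in\Qp[\pi]$ such that
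\begin{equation}\label{eq:pade}
 \deg A_{j-1}<d_j\quad(1\le j\le k),\qquad\deg A_k\le N_k,\qquad\sum_{j=0}^kA_jt^j\equiv0\pmod{\pi^n}.
\end{equation}
There are $n+1$ unknown coefficients and $n$ equations, so we can fix a solution in which the $A_j$ are not all zero. Define power series
\[
 G_k=A_k,\qquad G_{j-1}=A_{j-1}+tG_j\quad(1\le j\le k).
\]
Thus $G_0=\sum_jA_jt^j$. Let $\beta_j$ be the coefficient of $\pi^{N_j}$ in $G_j$.

\begin{lemma}\label{lem:pade}
 The numbers $\beta_0,\dots,\beta_k$ are non-zero. For every system of slopes and $1\le j\le k$, the series $G_{j-1}$ and $tG_j$ have the same $\rho_j$-dominant term, and
 \[
  z_{\rho_j}(G_{j-1})=N_{j-1},\qquad z_{\rho_j}(G_j)=N_j,\qquad v(\beta_{j-1})=v(\beta_j)-m_j.
 \]
\end{lemma}

\begin{proof}
 The series $G_{j-1}$ and $tG_j$ agree in degrees $\ge d_j$. If $G_j\ne0$, then $z_{\rho_j}(tG_j)\ge d_j$, so $G_{j-1}\ne0$. Descending from the largest $j$ with $A_j\ne0$, we see that $G_0\ne0$. By \eqref{eq:pade}, $z_{\rho_1}(G_0)\ge N_0$.

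 Suppose that $G_{j-1}\ne0$ and $z_{\rho_j}(G_{j-1})\ge N_{j-1}$. As $N_{j-1}\ge d_j>\deg A_{j-1}$, we have $G_j\ne0$. The $\rho_j$-dominant terms of $G_{j-1}$ and $tG_j$ both lie in degrees $\ge d_j$, where the two series agree, so they coincide. Hence
 \[
  z_{\rho_j}(G_j)=z_{\rho_j}(G_{j-1})-d_j\ge N_j.
 \]
 If $j<k$, Lemma~\ref{lem:newton}(b) gives $z_{\rho_{j+1}}(G_j)\ge z_{\rho_j}(G_j)$, and the induction continues. We arrive at $z_{\rho_k}(G_k)\ge N_k$. But $G_k$ is a polynomial of degree at most $N_k$, so all these inequalities are equalities. The relation between the $v(\beta_j)$ follows from Lemma~\ref{lem:newton}(a) and (c).
\end{proof}

\begin{proposition}\label{prop:lower}
 If $n\ge T_j^-(\mm)$ for every $j$ such that $m_j\ge2$, then $e_k(n)\ge M_1$.
\end{proposition}

\begin{proof}
 Scale the $A_j$ so that $\beta_k=p^{-c_k}$. Then $v(\beta_{j-1})=-M_j-c_{j-1}$, and in particular $v(\beta_0)=-M_1$. If $f$ has degree $n$, then $\langle G_0,f\rangle=\beta_0f[n]$. So it suffices to prove that $\langle G_0,\cdot\,\rangle$ takes values in $\Zp$ on $R_k$.

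 The top term of the polynomial $A_k$ is $\rho_k$-dominant and $\rho_k>0$, so $A_k\in p^{-c_k}\Zp[\pi]$. We claim that, for $1\le j\le k$,
 \begin{equation}\label{eq:claim}
  N_j\ge(M_j-1)\phi_{m_j}\quad\Longrightarrow\quad A_{j-1}\in p^{-c_{j-1}}\Zp[\pi].
 \end{equation}
 Indeed, under this hypothesis we have $(N_j+1)\rho_j>M_j-1$ for slopes close to the right endpoints. By Lemma~\ref{lem:pade},
 \[
  v_{\rho_j}(A_{j-1})=v_{\rho_j}(G_{j-1}-tG_j)\ge-M_j-c_{j-1}+N_{j-1}\rho_j.
 \]
 Since $\deg A_{j-1}\le d_j-1$, every coefficient of $A_{j-1}$ has valuation at least
 \[
  -M_j-c_{j-1}+(N_j+1)\rho_j>-c_{j-1}-1.
 \]
 This proves \eqref{eq:claim}.

 Let $u$ be the number of indices $j$ with $m_j=1$. The hypothesis of \eqref{eq:claim} is the inequality $n\ge T_j^-(\mm)$, so it holds for $j>u$. By \eqref{eq:integral}, the series $H=\sum_{j=u}^kA_jt^j$ is therefore $\Zp$-valued on $R_k$. It remains to treat $H'=\sum_{j<u}A_jt^j$.

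 In the ordinary case we show that the hypothesis of \eqref{eq:claim} also holds for $j\le u$. If $u=k$, then $M_j-1=k-j$ and $N_j\ge(k-j)p$, which suffices. If $u<k$, then $M_j=M_{u+1}+u+1-j$, and
 \[
  N_j\ge N_{u+1}+(u+1-j)p\ge(M_{u+1}-1)(p-1)+(u+1-j)p\ge(M_j-1)\phi_1.
 \]
 So $H'$ is $\Zp$-valued on $R_k$, by \eqref{eq:integral}.

 In the divided case we use Hermite interpolation. As $\deg A_j<p$ for $j<u$, there are $\alpha_{a,j}\in\Qp$ with
 \[
  \langle H',f\rangle=\sum_{a=0}^{p-1}\sum_{j=0}^{u-1}\alpha_{a,j}\frac{f^{(j)}(a)}{j!}.
 \]
 The polynomials $(x-a)^u$ for $0\le a<p$ are pairwise comaximal in $\Zp[x]$. So for each pair $(a,j)$ there is an $f\in\Zp[x]$ of degree less than $pu$ for which $f^{(j)}(a)/j!=1$ and the other divided derivatives in the sum vanish. Since $pu\le n$, we have $\langle G_0,f\rangle=0$. Hence $\alpha_{a,j}=-\langle H,f\rangle$, which lies in $\Zp$ because $f\in R_k$. So $H'$ is $\Zp$-valued on $R_k$ in this case too.
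\end{proof}

\section{Characteristic ideals and bases}\label{sect:lead}

We now choose the tuple $\mm$ so that the bounds of Section~\ref{sect:interp} agree. This will prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}.

\subsection{Optimal tuples}

For any $\mm\in\ZZ_{\ge1}^k$, not necessarily ordered, put
\[
 S(\mm)=\sum_{i=1}^kp^{m_i}M_i=\sum_{j=1}^k(m_j+c_j-c_{j-1})D_j.
\]
Let $\delta_1,\dots,\delta_k$ be the standard basis of $\ZZ^k$. The point of the next lemma is that the hypotheses of Propositions~\ref{prop:upper} and~\ref{prop:lower} involve only the differences of this one function.

\begin{lemma}\label{lem:S}
 Let $\mm\in\ZZ_{\ge1}^k$.
 \begin{enumerate}
  \item[(a)] We have $S(\mm+\delta_j)-S(\mm)=T_j^+(\mm)$. If $m_j\ge2$, then $S(\mm)-S(\mm-\delta_j)=T_j^-(\mm)$.
  \item[(b)] Rearranging $\mm$ in non-decreasing order preserves its weight and does not increase $S(\mm)$.
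 \end{enumerate}
\end{lemma}

\begin{proof}
 Adding $\delta_j$ increases $M_1,\dots,M_j$ by $1$ and leaves the other $M_i$ unchanged. So $S$ increases by
 \[
  (D_j-p^{m_j})+p^{m_j+1}(M_j+1)-p^{m_j}M_j=T_j^+(\mm).
 \]
 Likewise, subtracting $\delta_j$ decreases $S$ by $(D_j-p^{m_j})+p^{m_j}M_j-p^{m_j-1}(M_j-1)=T_j^-(\mm)$.

 For (b), suppose that $m_j=a>b=m_{j+1}$. By the second expression for $S$, exchanging these two entries decreases $S$ by
 \[
  (c_j-c_{j-1})(p^a-p^b)+bp^a-ap^b.
 \]
 This is non-negative, because $p^m/m$ is non-decreasing on the positive integers.
\end{proof}

The least possible weight is $e_0=k+c_k$, attained only by $(1,\dots,1)$.

\begin{definition}
 For $e\ge e_0$, let $S(e)$ be the minimum of $S(\mm)$ over the tuples of weight $e$. A non-decreasing tuple which attains this minimum is called \emph{optimal} of weight $e$. Put $\nu(e_0)=pk$, and $\nu(e)=S(e)-S(e-1)$ for $e>e_0$.
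\end{definition}

Optimal tuples exist by Lemma~\ref{lem:S}(b). In the notation of the introduction, $S(e)$ is $S_k(e)$ in the ordinary case and $S_k^*(e)$ in the divided case.

\begin{lemma}\label{lem:optimal}
 Let $\mm$ be optimal of weight $e$. Then $T_j^+(\mm)\ge\nu(e+1)$ for all $j$, and $T_j^-(\mm)\le\nu(e)$ whenever $m_j\ge2$. Moreover, $D_k\le\nu(e)$.
\end{lemma}

\begin{proof}
 The first two assertions follow from Lemma~\ref{lem:S}(a), since $S(\mm)=S(e)$ and $S(\mm\pm\delta_j)\ge S(e\pm1)$. If $e=e_0$, then $D_k=pk=\nu(e)$. Otherwise $m_k\ge2$, and $D_k\le T_k^-(\mm)\le\nu(e)$.
\end{proof}

\begin{theorem}\label{thm:main}
 Let $k\ge1$. The following hold in both the ordinary and the divided case.
 \begin{enumerate}
  \item[(a)] If $q=\lfloor n/p\rfloor\le k$, then $e_k(n)=q+c_q$, and $p^{q+c_q}\binom xn\in R_k$.
  \item[(b)] If $e>e_0$, then $e_k(n)\ge e$ if and only if $n\ge\nu(e)$.
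  \item[(c)] If $\mm$ is optimal of weight $e$, then $\nu(e+1)=\min_jT_j^+(\mm)$. For any $j$ attaining this minimum, the non-decreasing rearrangement of $\mm+\delta_j$ is optimal of weight $e+1$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 We begin with (a). We have $e_k(n)\ge e_q(n)\ge q+c_q$. Here the second inequality is trivial for $q=0$, and otherwise it is Proposition~\ref{prop:lower} with $q$ in place of $k$ and $\mm=(1,\dots,1)$. It remains to show that $p^{q+c_q}\binom xn\in R_k$. In the divided case $q+c_q=v(n!)$, so this polynomial lies in $\Zp[x]$. In the ordinary case the assertion is due to Straus \cite{straus51}, and can be seen as follows. Since $v(i)\le i/p$ for $i\ge1$, the coefficient of $\pi^i$ in $t^j$ has valuation at least $-\lfloor i/p\rfloor$. For $f=\binom xn$, the number $f^{(j)}[i]$ is the coefficient of $\pi^{n-i}$ in $t^j$, so it lies in $p^{-q}\Zp$.

 Now let $e\ge e_0$, let $\mm$ be optimal of weight $e$, and put $T=\min_jT_j^+(\mm)$. By Lemma~\ref{lem:optimal} and Proposition~\ref{prop:lower},
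 \begin{equation}\label{eq:ge}
  e_k(n)\ge e\qquad\text{for } n\ge\nu(e).
 \end{equation}
 We claim that
 \begin{equation}\label{eq:le}
  e_k(n)\le e\qquad\text{for } n<T.
 \end{equation}
 As $e_k(n)$ is non-decreasing, this follows from Proposition~\ref{prop:upper} for $n=T-1$, once we know that $T>D_k$. So let us show that $T_j^+(\mm)>D_k$ for each $j$. For $j=k$ this is clear. If $e=e_0$, then $M_j+1>k-j$ and $\phi_2\ge p$, so $T_j^+(\mm)>pj+(k-j)p=D_k$. In the remaining case $j<k$ and $m_k\ge2$. Put $\mm'=\mm-\delta_k$. Then $\mm'+\delta_j$ has weight $e$, so optimality and Lemma~\ref{lem:S}(a) give $T_j^+(\mm')\ge T_k^-(\mm)\ge D_k$. Also $T_j^+(\mm)=T_j^+(\mm')+\phi_{m_j+1}$. This proves the claim.

 Since $T\ge\nu(e+1)$, statements \eqref{eq:ge} and \eqref{eq:le}, taken for all $e\ge e_0$, prove (b). Moreover $e_k(\nu(e+1))\ge e+1$, so \eqref{eq:le} forces $\nu(e+1)\ge T$. Thus $T=\nu(e+1)$. If $T_j^+(\mm)=T$, then $S(\mm+\delta_j)=S(e+1)$, and (c) follows from Lemma~\ref{lem:S}(b).
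\end{proof}

\subsection{Explicit formulae}

Part (c) of the theorem computes the numbers $\nu(e)$ one after another, starting from $(1,\dots,1)$. When $p\ge k$ the entries of the tuple stay as nearly equal as possible.

\begin{corollary}\label{cor:closed}
 In the ordinary case, suppose that $p\ge k$. Then for $s\ge1$ and $1\le r\le k$,
 \[
  \nu(ks+r)=p^s\big(k+1-r+r(s+1)(p-1)\big),
 \]
 and the tuple with $k-r$ entries $s$ followed by $r$ entries $s+1$ is optimal.
\end{corollary}

\begin{proof}
 We use induction on the weight. Let $0\le r<k$, and suppose that the tuple $\mm$ with $k-r$ entries $s$ and $r$ entries $s+1$ is optimal. For $j\le k-r$ we have
 \[
  T_j^+(\mm)=p^s\big(j+(M_j+1)(p-1)\big).
 \]
 In this range, lowering $j$ by $1$ raises $M_j$ by $s$, and so does not decrease $T_j^+(\mm)$. The least of these values is therefore
 \[
  T_{k-r}^+(\mm)=p^s\big(k-r+(r+1)(s+1)(p-1)\big).
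 \]
 For $j>k-r$ we have $T_j^+(\mm)\ge p^s\big(k-r+p(s+2)(p-1)\big)$, which is larger because $r+1\le k\le p$. Theorem~\ref{thm:main}(c) now gives both assertions for the weight $ks+r+1$.
\end{proof}

\begin{remark}\label{rem:table}
 For $p=2$, the first values of the numbers $\nu_k(e)$ of Theorem~\ref{thm:A} are as follows.
 \[
  \begin{array}{c|rrrrrrrr}
   e&1&2&3&4&5&6&7&8\\\hline
   k=1&2&6&16&40&96&224&512&1152\\
   k=2&2&4&8&10&20&28&48&72\\
   k=3&2&4&6&10&12&14&24&32\\
   k=4&2&4&6&8&12&14&16&18
  \end{array}
 \]
 The hypothesis $p\ge k$ cannot be dropped from Corollary~\ref{cor:closed}. For $p=2$ and $k=4$, the recursion reaches $(4,5,5,5)$ at weight $19$ and passes to $(4,5,5,6)$. This gives $\nu_4(20)=304$, whereas \eqref{eq:closed} would give $336$.
\end{remark}

\begin{corollary}
 For fixed $p$ and $k$, in either case, $e_k(n)=k\log_p(n/\log n)+O(1)$ as $n\to\infty$, where $\log_p$ is the real logarithm to base $p$.
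\end{corollary}

\begin{proof}
 Let $n\ge pk$, and let $\mm$ be optimal of weight $e=e_k(n)$. Then $\nu(e)\le n<\nu(e+1)$. We have $m_k\le M_j\le km_k+c_k$ and $D_j\le kp^{m_j}$, and $p^{m_k}\le n$ by Lemma~\ref{lem:optimal}. So the inequality $n<T_j^+(\mm)$ gives $p^{m_j}\gg n/\log n$. For large $n$ it follows that $m_j\ge2$ and $M_j\gg\log n$. Then $n\ge T_j^-(\mm)$ gives $p^{m_j}\ll n/\log n$. Now take logarithms and sum over $j$.
\end{proof}

\subsection{Construction of a basis}\label{sect:bases}

Let $I$ denote $\Int^{(k)}(\ZZ)$ in the ordinary case and $\Int^{\langle k\rangle}(\ZZ)$ in the divided case. We now let $p$ vary, and write $R_{k,p}$ and $e_{k,p}(n)$. A rational polynomial belongs to $I$ if and only if it belongs to every $R_{k,p}$. Put
\[
 L(n)=\prod_{p\le n}p^{e_{k,p}(n)},
\]
noting that $e_{k,p}(n)=0$ for $p>n$. For $n<pk$, let $B_{n,p}=p^{e_{k,p}(n)}\binom xn$. For $n\ge pk$, let $B_{n,p}$ be the polynomial $B_{\mm,n}$ of Proposition~\ref{prop:upper}, where $\mm$ is optimal of weight $e_{k,p}(n)$.

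\begin{theorem}\label{thm:basis}
 For each $p$, the polynomials $B_{n,p}$ are well defined and form a $\Zp$-basis of $R_{k,p}$. For $0\le i<n$, choose integers $y_{n,i}$ such that
 \[
  y_{n,i}\equiv L(n)\,\frac{B_{n,p}[i]}{B_{n,p}[n]}\pmod{i!\,\Zp}\qquad\text{for all primes } p\le n.
 \]
 Then the polynomials
 \[
  P_n=L(n)\binom xn+\sum_{i<n}y_{n,i}\binom xi\qquad(n\ge0)
 \]
 form a $\ZZ$-basis of $I$. In particular $R_{k,p}=\Zp\otimes I$, and $L(n)$ equals $\lambda_k(n)$ in the ordinary case and $\lambda_k^*(n)$ in the divided case.
\end{theorem}

\begin{proof}
 Let $n\ge pk$ and $e=e_{k,p}(n)$. Then $e\ge e_0$, and Theorem~\ref{thm:main} and Lemma~\ref{lem:optimal} give
 \[
  D_k\le\nu(e)\le n<\nu(e+1)\le T_j^+(\mm)\qquad\text{for all } j.
 \]
 By Proposition~\ref{prop:upper}, $B_{n,p}$ is an element of $R_{k,p}$ of degree $n$ with $v(B_{n,p}[n])=e_{k,p}(n)$. For $n<pk$ the same holds by Theorem~\ref{thm:main}(a). So these polynomials are a basis of $R_{k,p}$.

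 The number $w=L(n)/B_{n,p}[n]$ is a $p$-adic unit and the $B_{n,p}[i]$ lie in $\Zp$, so the integers $y_{n,i}$ exist by the Chinese remainder theorem. For $p\le n$, the difference $P_n-wB_{n,p}$ is a $\Zp$-linear combination of the polynomials $i!\binom xi$, and so lies in $\Zp[x]$. For $p>n$, the polynomial $P_n$ itself lies in $\Zp[x]$. Hence $P_n\in R_{k,p}$ for all $p$, that is, $P_n\in I$. If $f\in I$ has degree $n$, then $L(n)$ divides $f[n]$ by the definition of $e_{k,p}(n)$. Induction on the degree shows that the $P_n$ are a basis of $I$. They are also a basis of each $R_{k,p}$, since $v(P_n[n])=e_{k,p}(n)$.
\end{proof}

This proves Theorem~\ref{thm:B}. Together with Theorem~\ref{thm:main} and Corollary~\ref{cor:closed}, it also proves Theorems~\ref{thm:A} and~\ref{thm:C}.

\section{Polynomial functions on finite rings}\label{sect:finite}

In this section we prove Theorem~\ref{thm:D}. We fix $p$ again, work in the ordinary case, and allow $k=0$ in \S\ref{sect:null}. A polynomial function on a ring $A$ is a map $A\to A$ induced by an element of $A[x]$.

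\subsection{Polynomials which vanish with their derivatives}\label{sect:null}

Put $h_k(n)=v(n!)-e_k(n)$. The least valuation of the leading coefficient of an element of $R_k$ of degree $n$ is $-h_k(n)$. The function $h_k$ is non-decreasing, because $xR_k\subseteq R_k$. It is unbounded, because $(x^p-x)^{b+k}\in p^bR_k$ for all $b\ge0$. The number $\kappa_k(b)$ of the introduction is thus the number of $n\ge0$ with $h_k(n)<b$.

\begin{lemma}\label{lem:index}
 For $a\ge1$, the ideal $\Zp[x]\cap p^aR_k$ has index $p^{\sigma_k(a)}$ in $\Zp[x]$.
\end{lemma}

\begin{proof}
 Write $h=h_k$, and choose monic polynomials $g_n\in\Qp[x]$ of degree $n$ such that the $p^{-h(n)}g_n$ form a basis of $R_k$. We show that $g_n\in\Zp[x]$, by the usual argument for triangular integral bases. We have $g_0=1$. For $n\ge1$, the polynomial $p^{-h(n-1)}(g_n-xg_{n-1})$ lies in $R_k$ and has degree less than $n$. By induction it belongs to $p^{-h(n-1)}\Zp[x]$, so $g_n\in\Zp[x]$.

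 The $g_n$ are therefore a basis of $\Zp[x]$, and the polynomials $p^{\max(0,a-h(n))}g_n$ are a basis of $\Zp[x]\cap p^aR_k$. The valuation of the index is
 \[
  \sum_{n\ge0}\max(0,a-h(n))=\sum_{b=1}^a\#\{n:h(n)<b\}=\sigma_k(a).\qedhere
 \]
\end{proof}

\subsection{Dual and hyper-dual numbers}

It remains to express the vanishing of a polynomial function in terms of derivatives. For hyper-dual numbers we follow the computation of Elliott, made with Hoffman, Kreil and McBroom \cite[\S2]{elliott18}. The case $k=1$ is also in \cite{aaf21}.

\begin{theorem}\label{thm:count}
 Let $a,k\ge1$.
 \begin{enumerate}
  \item[(a)] There are exactly $p^{\sum_{j=0}^k\binom kj\sigma_j(a)}$ polynomial functions on $(\ZZ/p^a\ZZ)[\varepsilon_1,\dots,\varepsilon_k]/(\varepsilon_1^2,\dots,\varepsilon_k^2)$.
  \item[(b)] If $k<p$, there are exactly $p^{\sum_{j=0}^k\sigma_j(a)}$ polynomial functions on $(\ZZ/p^a\ZZ)[\varepsilon]/(\varepsilon^{k+1})$.
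 \end{enumerate}
\end{theorem}

\begin{proof}
 Let $A$ be the ring in (a), and let $\widetilde A$ be the corresponding ring over $\Zp$. For $W\subseteq\{1,\dots,k\}$ put $\varepsilon_W=\prod_{i\in W}\varepsilon_i$. Every polynomial function on $A$ is induced by some $F=\sum_W\varepsilon_Wf_W$ with $f_W\in\Zp[x]$. By Lemma~\ref{lem:index}, it suffices to show that $F$ induces zero if and only if $f_W\in p^aR_{k-|W|}$ for every $W$.

 Each element of $A$ lifts to an element $y+\eta$ of $\widetilde A$, with $y\in\ZZ$ and $\eta$ in the ideal $\mathfrak n=(\varepsilon_1,\dots,\varepsilon_k)$. As $\eta$ is a sum of elements of $\mathfrak n$ of square zero, we have $\eta^j/j!\in\mathfrak n^j$. In Taylor's formula
 \[
  F(y+\eta)=\sum_{W,j}f_W^{(j)}(y)\,\varepsilon_W\frac{\eta^j}{j!},
 \]
 the terms with $j+|W|>k$ therefore vanish, and the condition is sufficient. Conversely, suppose that $F$ induces zero. For $y\in\ZZ$ and $U\subseteq\{1,\dots,k\}$ we have
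 \[
  0=F\Big(y+\sum_{i\in U}\varepsilon_i\Big)=\sum_{V\subseteq U}\varepsilon_VF^{(|V|)}(y)\quad\text{in } A.
 \]
 Induction on $|U|$ gives $\varepsilon_UF^{(|U|)}(y)=0$ in $A$. So $p^a$ divides $f_W^{(|U|)}(y)$ whenever $U$ and $W$ are disjoint, as required.

 For (b), write $F=\sum_{i=0}^k\varepsilon^if_i$ with $f_i\in\Zp[x]$. It suffices to show that $F$ induces zero if and only if $f_i\in p^aR_{k-i}$ for all $i$. Since $k!$ is a unit, Taylor's formula shows that the condition is sufficient. Conversely, suppose that $F$ induces zero, and let $y,s\in\ZZ$. For $r\le k$, the coefficient of $\varepsilon^r$ in $F(y+s\varepsilon)$ gives
 \[
  \sum_{j=0}^r\frac{f_{r-j}^{(j)}(y)}{j!}\,s^j\equiv0\pmod{p^a}.
 \]
 The Vandermonde determinant of $s=0,\dots,r$ is a unit because $r<p$. Hence $p^a$ divides each $f_{r-j}^{(j)}(y)$.
\end{proof}

For example, let $p=2$, $a=3$ and $k=1$. For $b=1,2,3$ the values of $\kappa_0(b)$ are $2,4,4$, and those of $\kappa_1(b)$ are $4,4,8$. So there are $2^{26}$ polynomial functions on the dual numbers over $\ZZ/8\ZZ$.

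\begin{thebibliography}{99}

\bibitem{aaf21}
H.~Al-Ezeh, A.~A. Al-Maktry and S.~Frisch, \emph{Polynomial functions on rings of dual numbers over residue class rings of the integers}, Math. Slovaca \textbf{71} (2021); arXiv:1910.00238.

\bibitem{amice64}
Y.~Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964), 117--180.

\bibitem{barsky73}
D.~Barsky, \emph{Fonctions $k$-lipschitziennes sur un anneau local et polyn\^omes \`a valeurs enti\`eres}, Bull. Soc. Math. France \textbf{101} (1973), 397--411.

\bibitem{bhargava09}
M.~Bhargava, \emph{On $P$-orderings, rings of integer-valued polynomials, and ultrametric analysis}, J. Amer. Math. Soc. \textbf{22} (2009), 963--993.

\bibitem{brizolisstraus76}
D.~Brizolis and E.~G. Straus, \emph{A basis for the ring of doubly integer-valued polynomials}, J. Reine Angew. Math. \textbf{286/287} (1976), 187--195.

\bibitem{debruijn55}
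N.~G. de Bruijn, \emph{Some classes of integer-valued functions}, Indag. Math. \textbf{17} (1955), 363--367.

\bibitem{cahenchabert97}
P.-J. Cahen and J.-L. Chabert, \emph{Integer-valued polynomials}, Mathematical Surveys and Monographs, vol.~48, Amer. Math. Soc., 1997.

\bibitem{carlitz59}
L.~Carlitz, \emph{A note on integral-valued polynomials}, Indag. Math. \textbf{21} (1959), 294--299.

\bibitem{elliott18}
J.~Elliott, \emph{Integer-valued polynomials on commutative rings and modules}, Comm. Algebra \textbf{46} (2018); arXiv:1608.00171.

\bibitem{farhi18}
B.~Farhi, \emph{On the derivatives of the integer-valued polynomials}, arXiv:1810.07560.

\bibitem{kempner21}
A.~J. Kempner, \emph{Polynomials and their residue systems}, Trans. Amer. Math. Soc. \textbf{22} (1921), 240--288.

\bibitem{ljr83}
G.~G. Lorentz, K.~Jetter and S.~D. Riemenschneider, \emph{Birkhoff interpolation}, Encyclopedia of Mathematics and its Applications, vol.~19, Addison-Wesley, 1983.

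\bibitem{narkiewicz95}
W.~Narkiewicz, \emph{Polynomial mappings}, Lecture Notes in Mathematics, vol.~1600, Springer, 1995.

\bibitem{rogersstraus85}
K.~Rogers and E.~G. Straus, \emph{Infinitely integer-valued polynomials over an algebraic number field}, Pacific J. Math. \textbf{118} (1985), 507--522.

\bibitem{straus51}
E.~G. Straus, \emph{On the polynomials whose derivatives have integral values at the integers}, Proc. Amer. Math. Soc. \textbf{2} (1951), 24--27.

\end{thebibliography}

\end{document}
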